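# A short proof of the eight–nine transition for the lattice Hardy inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Lizama's theorem on the critical defect and the exterior transition for the Hardy operator on $\mathbb Z^N$, with slightly better margins. The theorem includes the fact that the continuum constant $(N-2)^2/4$ is valid on the lattice exactly for $3\le N\le 8$. There are two new ingredients. A descent lemma shows that the inequality in dimension $N+1$ implies it in dimension $N$, so dimensions three to seven need no separate constructions. Polynomial edge weights reduce the exterior estimates in dimensions eight and nine to the discriminant of a quadratic.

## 1. The theorem, earlier proofs, and what is new

Let $N\ge3$, $\alpha=(N-2)/2$ and $A_N=\alpha^2$. Functions on $X=\mathbb Z^N\setminus\{0\}$ are extended by zero at the origin, and $C_c$ denotes finite support. Put
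$$\mathcal E[u]=\sum_{x\in\mathbb Z^N}\sum_{j=1}^N|u(x+e_j)-u(x)|^2,\qquad \mathcal D[u]=\sum_{x\in X}\frac{|u(x)|^2}{|x|^2},$$
$$H_Nu(x)=\Big(2N-\frac{A_N}{|x|^2}\Big)u(x)-\sum_{y\sim x}u(y).$$
Then $H_N$ is bounded on $\ell^2(X)$, with form $\mathcal E-A_N\mathcal D$. Let $C(N)$ be the infimum of $\mathcal E/\mathcal D$ on $C_c(X)$. Let $C_\infty(N)$ be the limit as $R\to\infty$ of the same infimum over functions supported in $\{|x|>R\}$.

Let $\Sigma=\{\pm e_j\}$, let $P_\Sigma$ be multiplication by $\mathbf 1_\Sigma$, and let $K_N$ be the compression of $H_N$ to $Y=X\setminus\Sigma$. With $h(x)=|x|^{-\alpha}$ and $\rho=h\cdot H_Nh$, the *total critical defect* and the *optimized defect* are
$$\mathfrak d_N=\sum_{x\in X}\rho(x),\qquad \mathfrak D_N=\inf\{\langle u,H_Nu\rangle:\ u\in C_c(X),\ \|P_\Sigma u\|^2=2N\}.$$
On $Y$ define
$$b_N(x)=(2N)^{-1/2}\,\#\{y\in\Sigma:y\sim x\},\qquad \phi_N=h|_Y,\qquad r_N=K_N\phi_N-\sqrt{2N}\,b_N.$$
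When $K_N$ is nonnegative and injective, put
$$m_N(0)=\lim_{\varepsilon\downarrow0}\langle b_N,(K_N+\varepsilon)^{-1}b_N\rangle,\qquad \tau_N=2N-A_N-m_N(0),$$
$$\|f\|_*^2=\sup_{0\ne u\in C_c(Y)}\frac{|\langle f,u\rangle|^2}{\langle u,K_Nu\rangle}.$$

**Theorem.**

1. For all $N\ge3$, $C_\infty(N)=A_N$, the series $\mathfrak d_N$ converges absolutely, and $\mathfrak D_N\le\mathfrak d_N$. Moreover, $\mathfrak D_N\ge0$ if and only if $H_N\ge0$.
2. We have $\mathfrak d_N>0$ for $3\le N\le8$, and $\mathfrak d_{N+1}<\mathfrak d_N<0$ for $N\ge9$.
3. For $3\le N\le9$, $K_N$ is nonnegative and injective and has a finite zero-energy Green kernel. The limit $m_N(0)$ is finite, and
$$\mathfrak D_N=\mathfrak d_N-\|r_N\|_*^2=2N\tau_N.$$
For real $t$, $H_N-tP_\Sigma\ge0$ if and only if $t\le\tau_N$.
4. We have $\tau_N>0$ for $3\le N\le8$, with $\tau_8>1/90$, and $\tau_9<-1/10$.

In particular, $C(N)=A_N$ exactly for $3\le N\le8$.

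This is the main theorem of Lizama [L2, Theorem 2.2], where the margins are $\tau_8\ge1/119$ and $\tau_9<-1/54$. The eigenvalue asymptotics in [L2] are a separate result and are not treated here.

**Earlier proofs.** Alpay [A1] and Lizama [L1] proved $C(3)=A_3$. Lizama [L1] also proved $C(4)=A_4$, and $C(N)<A_N$ for $N\ge9$. Alpay [A2] proved $C(N)=A_N$ for $5\le N\le8$, and [L2] gives a second proof.

Both [A2] and [L2] use rational reciprocal edge fields, with separate estimates in each dimension. In dimension eight, [A2] needs auxiliary polynomials of degree up to eleven, coefficients of fifteen digits, separate checks for $13\le|x|^2\le16$, and a table of 26 interior values. The proof in [L2] uses Taylor and Cauchy estimates on six regions, and a further field for $K_9$.

**What is new.**

- *Descent* (Section 4). If $H_{n+1}\ge0$ and $n\ge3$, then $H_n\ge c_n|x|^{-4}$ with an explicit $c_n>0$. The proof involves no numerical estimates. It also explains why there is only one transition.
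- *Polynomial weights* (Section 3). We relax exact reciprocity and use one quintic polynomial whose sum over the neighbours of $x$ depends only on $|x|$. No angular estimate remains, and the same computation handles $H_8$ and $K_9$.
- *The defect* (Section 5). Its decomposition and the comparison of consecutive dimensions are ideas of [L2]. We obtain the decomposition by one summation by parts, without a regularized theta representation, and shorten the estimates.

A finite check near the origin remains. It consists of 30 linear inequalities for $H_8$ and 13 for $K_9$, with all data given below. Edgewise completion of squares and gluing to a finite table are taken from [A1, A2]. All terminating decimals are exact.

## 2. Reduction to three propositions

**Proposition A.** There are strictly positive functions $W_8$ on $X$ and $W_9$ on $Y$, in the respective dimensions, such that $H_8\ge W_8$, $K_9\ge W_9$, and $W_8>1/90$ on $\Sigma$.

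**Proposition B.** If $n\ge3$ and $H_{n+1}\ge0$, then
$$H_n\ge\frac{(n-2)^3}{32n(n+1)}\,|x|^{-4}.$$

**Proposition C.** We have $\mathfrak d_9<-1.9$, and $\mathfrak d_{N+1}<\mathfrak d_N$ for $N\ge9$.

We first deduce the Theorem, by standard variational arguments as in [L2].

**Part 1.** Since $-\Delta h=A_N|x|^{-2}h$ in $\mathbb R^N\setminus\{0\}$, Taylor's formula gives $\rho=O(|x|^{-N-2})$, which is summable. For $v\in C_c(X)$, expansion gives the ground-state identity
$$\langle hv,H_N(hv)\rangle=\sum_{\text{edges }\{x,y\}\subset X}h(x)h(y)|v(x)-v(y)|^2+\sum_X\rho|v|^2.\tag{1}$$
Let $\chi_R$ be $1$ for $|x|\le R$, $0$ for $|x|\ge R^2$, and affine in $\log|x|$ in between. For $v=\chi_R$ the edge sum in (1) is $O(1/\log R)$. Hence
$$\langle h\chi_R,H_N(h\chi_R)\rangle\to\mathfrak d_N,\tag{2}$$
and so $\mathfrak D_N\le\mathfrak d_N$.

If $u$ is supported in $\{|x|>R_0\}$, then (1) gives $\langle u,H_Nu\rangle\ge-O(R_0^{-2})\mathcal D[u]$. For $u=h\chi_R\mathbf 1_{|x|>R_0}$, the form stays bounded as $R\to\infty$, while $\mathcal D[u]\to\infty$. Thus $C_\infty(N)=A_N$.

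Finitely supported functions with $P_\Sigma u\ne0$ are dense in $\ell^2(X)$. By homogeneity, for all real $t$,
$$H_N\ge tP_\Sigma\iff 2Nt\le\mathfrak D_N.\tag{3}$$
The case $t=0$ completes part 1.

**Part 3.** Propositions A and B give $K_N\ge W$ for a strictly positive function $W$ whenever $3\le N\le9$. So $K_N$ is injective, and its resolvent kernel satisfies
$$|(K_N+\varepsilon)^{-1}(x,y)|\le (W(x)W(y))^{-1/2}.$$
Thus the Green kernel is finite.

Let $\mathscr H$ be the completion of $C_c(Y)$ in the norm $\|u\|_K^2=\langle u,K_Nu\rangle$. Point evaluations are continuous on $\mathscr H$. They determine its elements, because $\langle f,u\rangle_K=\langle f,K_Nu\rangle$ for $u\in C_c(Y)$. Let $v\in\mathscr H$ represent the finitely supported functional $b_N$. Letting $\varepsilon\downarrow0$ in
$$\langle b_N,(K_N+\varepsilon)^{-1}b_N\rangle=\sup_{u\in C_c(Y)}\big(2\operatorname{Re}\langle b_N,u\rangle-\|u\|_K^2-\varepsilon\|u\|^2\big)$$
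gives $m_N(0)=\|v\|_K^2<\infty$. Since $\Sigma$ contains no edges, completing the square gives
$$\langle \mathbf 1_\Sigma+u,H_N(\mathbf 1_\Sigma+u)\rangle=2N\tau_N+\|u-\sqrt{2N}\,v\|_K^2\qquad(u\in C_c(Y)).\tag{4}$$

Replace a competitor for $\mathfrak D_N$ by its root mean square over the signed permutations of the coordinates. This preserves $\mathcal D$ and makes the function equal to $1$ on $\Sigma$. By the triangle inequality it does not increase $\mathcal E$. So (4) gives $\mathfrak D_N=2N\tau_N$.

By (1), $\phi_N\chi_R$ is Cauchy in $\mathscr H$, and its limit is $\phi_N$. Then (2) and (4) give
$$\mathfrak d_N=2N\tau_N+\|\phi_N-\sqrt{2N}\,v\|_K^2.$$
The vector $\phi_N-\sqrt{2N}\,v$ represents $r_N$, so the last term is $\|r_N\|_*^2$. The criterion for $H_N-tP_\Sigma$ is (3).

**Parts 2 and 4.** Propositions A and B, with (3), give $\tau_8>1/90$ and $\mathfrak d_N\ge2N\tau_N>0$ for $N\le8$. Proposition C gives the rest, since $\tau_9\le\mathfrak d_9/18$. ∎

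## 3. Proof of Proposition A

Suppose each oriented edge in $X$ has a weight $c_{xy}>0$, with $c_{xy}c_{yx}\ge1$. Then $2|u(x)u(y)|\le c_{xy}|u(x)|^2+c_{yx}|u(y)|^2$. Summing over edges gives
$$H_N\ge W,\qquad W(x)=2N-\frac{A_N}{|x|^2}-\sum_{y\in X,\ y\sim x}c_{xy}.\tag{5}$$
The same holds for $K_N$, with $Y$ in place of $X$.

### 3.1. The weights away from the origin

We use the following parameters, and call $x$ *far* if $|x|^2\ge s_0$.

| $N$ | $s_0$ | $\sigma$ | $\gamma$ | $a$ | $b$ |
|---|---|---|---|---|---|
| 8 | 14 | 0.46 | 1.365 | 1.458 | 5 |
| 9 | 9 | −0.5 | 1.66 | 0.25 | 6 |

Put $\nu=(N-2)/4$ and $p=\nu(\nu+1)/2$. For far $x$ and $y\sim x$, write
$$s=|x|^2,\qquad \delta=|y|^2-|x|^2,\qquad \eta=\frac1{s-\sigma},\qquad w=\delta\eta,$$
and define
$$c_{xy}=c(s,\delta)=1-\nu w+pw^2+\mu w^3,\qquad \mu=w^2-5\eta w-\gamma+a\eta+b\eta^2.\tag{6}$$
The first three terms are those of the Taylor series of $(1+w)^{-\nu}$.

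If $\delta<0$, then $c(s,\delta)>1$. Indeed, $|w|<1$, $5\eta<1$ and $\gamma>a\eta+b\eta^2$ give $\mu<2$, while $\nu+p>2$.

**The vertex sum.** The increments at $x$ are $\delta=1\pm2x_j$. Summing over the $2N$ neighbours,
$$\sum\delta=2N,\quad \sum\delta^2=2N+8s,\quad \sum\delta^3=2N+24s,\quad \sum(\delta^5-5\delta^4)=-8N-160s.$$
The quantity $\sum_j x_j^4$ cancels in the last sum, which is the reason for the form of (6). With $L=2N+24\sigma$, we obtain
$$\begin{aligned}2N-\sum_yc_{xy}={}&A_N\eta+(24\gamma-2Np-8p\sigma)\eta^2+(\gamma L-24a)\eta^3\\&+(160-aL-24b)\eta^4+(8N+160\sigma-bL)\eta^5.\end{aligned}$$
Compare this with $A_N/s=A_N\eta/(1+\sigma\eta)$.

For $N=8$, the expression is
$$9\eta-4.14\eta^2+1.9176\eta^3+0.57568\eta^4+2.4\eta^5,$$
whereas $A_8/s\le9\eta-4.14\eta^2+1.9044\eta^3$.

For $N=9$, where $\eta\le2/19$, it is
$$12.25\eta+6.1525\eta^2+3.96\eta^3+(14.5-44\eta)\eta^4,$$
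whereas $A_9/s\le12.25\eta+6.125\eta^2+3.3\eta^3$.

So $W>0$ at every far vertex.

### 3.2. The edge product

**Lemma.** If $x\sim y$ are both far, then $c_{xy}c_{yx}\ge1$.

One of the two weights has $\delta<0$ and is positive, so the lemma shows that both are positive.

*Proof.* Primes denote the quantities for the reversed edge. Put
$$E=\eta+\eta',\qquad \Pi=\eta\eta',\qquad V=\delta^2\Pi,\qquad Q=1+\nu+p.$$
Then
$$w+w'=V,\qquad ww'=-V,\qquad \eta w'+\eta'w=0,\qquad E^2=(4+V)\Pi.$$
The quadratic $q(w)=1-\nu w+pw^2$ satisfies
$$q(w)q(w')=1+pQV^2,\qquad w^3q(w')=V^2\ell,\quad\text{where }\ \ell=w^{-1}+2+\nu+Qw.$$
Writing $\Lambda(f)=f\ell+f'\ell'$, we therefore have
$$c_{xy}c_{yx}=1+V^2B,\qquad B=pQ+\Lambda(\mu)-V\mu\mu'.$$
We must show $B\ge0$. With $Z=5+2\nu+(2+\nu+3Q)V+QV^2$, the relations above give
$$\Lambda(1)=3+2\nu+QV,\qquad \Lambda(w^2)=VZ,\qquad \Lambda(\eta^2)=\Pi Z,$$
$$\Lambda(\eta)=(2+\nu+QV)E,\qquad \Lambda(\eta w)=\big(1+(2+\nu+Q)V+QV^2\big)E,$$
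$$\begin{aligned}\mu\mu'={}&\gamma^2-2\gamma V+(1-\gamma)V^2+E\big((a+5\gamma)V-a\gamma\big)\\&+\Pi\big(a^2-2b\gamma+(2b-b\gamma-5a-25)V+abE+b^2\Pi\big).\end{aligned}$$

**Dimension eight.** Substitution gives
$$\begin{aligned}B={}&0.013125+0.1649V+19.355V^2+4.74V^3\\&+E(0.103-31.00608V-30.158V^2)\\&+\Pi\big(40+(94.649236-7.29E-25\Pi)V+50.99V^2\big).\end{aligned}$$
Here $\eta,\eta'\le1/13.54$, so $E<4/27$. The last line is at least $\Pi(40+93V+50V^2)\ge E^2(10+20.75V)$. Also $V^3\ge1.6EV^2-0.64E^2V$. Hence
$$B\ge(19.35-22.6E)V^2-(31.01E-17.7E^2-0.16)V+(0.013+0.1E+10E^2).$$

If $|\delta|\le3$, then $V\le9E^2/4\le E/3$, and so $B\ge16V^2-31.01EV+10E^2>0$.

Otherwise $|\delta|\ge5$, since $\delta$ is odd. Then $E\le1/13.54+1/18.54<0.128$. The negative of the discriminant of the quadratic in $V$ is
$$0.9806+16.488E-202.3241E^2+193.754E^3-313.29E^4.$$
This is at least $0.98+16.4E-203E^2+150E^3$, which is concave on $[0,0.128]$ and positive at both ends. So $B>0$.

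**Dimension nine.** Now $\eta,\eta'\le1/9.5$. Substituting and rounding down,
$$\begin{aligned}B\ge{}&1.61-2.82V+22.5V^2+5.8V^3-E(4.07+42.9V+34.4V^2)\\&+\Pi(51+134V+55V^2).\end{aligned}$$
The last term is at least $E^2(12.75+30V)$. Also $V^3\ge2EV^2-E^2V$ and $1.61-4.07E+12.75E^2>1.28$. Hence
$$B\ge(22.5-22.8E)V^2-(2.82+42.9E-24.2E^2)V+1.28.$$
If $|\delta|\le3$, then $V<0.1$ and $B\ge1.28-12V>0$. If $|\delta|\ge5$, then $E<0.175$ and $B\ge18.5V^2-9.6V+1.28>0$. ∎

### 3.3. The remaining vertices

Let $\Omega$ be the set of vertices that are not far, taken in $X$ for $N=8$ and in $Y$ for $N=9$.

An edge from $x\in\Omega$ to a far vertex $y$ raises the modulus of one coordinate from $k$ to $k+1$. With $s=|x|^2$, set $c_{xy}=\beta_k(s)$, where $\beta_k(s)$ is
$$1/c(s+2k+1,\,-2k-1)$$
rounded up. Then $c_{xy}c_{yx}\ge1$. Formula (6) gives the following values of $\beta_k(s)$.

| $N=8$ | $s=9$ | 10 | 11 | 12 | 13 |
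|---|---|---|---|---|---|
| $k=0$ | | | | | .89167 |
| $k=1$ | | | .69621 | .71469 | .73114 |
| $k=2$ | .53827 | .56231 | .58429 | .60441 | .62286 |
| $k=3$ | .46760 | .48953 | .51012 | .52941 | .54747 |

| $N=9$ | $s=4$ | 5 | 6 | 7 | 8 |
|---|---|---|---|---|---|
| $k=0$ | | | | | .83 |
| $k=1$ | | | .55 | .58 | .61 |
| $k=2$ | .37 | .40 | .44 | .47 | .49 |

On edges inside $\Omega$, set $c_{xy}=F(y)/F(x)$ for a positive function $F$ invariant under signed permutations. By (5), for $x\in\Omega$,
$$F(x)W(x)=\Big(2N-\frac{A_N}{s}-\sum_{y\sim x,\ y\text{ far}}c_{xy}\Big)F(x)-\sum_{y\sim x,\ y\in\Omega}F(y).\tag{7}$$

The next tables list $F$, with the value of (7) rounded down in parentheses. The column gives the coordinates of modulus at least two, and $j$ is the number of coordinates of modulus one.

**Dimension eight, $1\le|x|^2\le13$.**

| $j$ | none | 2 | 2,2 | 2,2,2 | 3 | 3,2 |
|---|---|---|---|---|---|---|
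| 0 | | 230018 (12.5) | 71668 (5.5) | 37134 (3.0) | 69133 (2.4) | 36949 (5.6) |
| 1 | 1000000 (11230) | 149543 (12.6) | 57756 (9.3) | 32569 (5.5) | 55332 (9.5) | |
| 2 | 482768 (2) | 106976 (6) | 48140 (8.7) | | 46066 (3.2) | |
| 3 | 271062 (4) | 81942 (1) | 41029 (2.7) | | 39408 (3.5) | |
| 4 | 175457 (5.7) | 65688 (11) | 35576 (9.7) | | 34434 (6.6) | |
| 5 | 125064 (3.8) | 54286 (3.4) | 31282 (4.5) | | | |
| 6 | 95030 (11) | 45929 (3.5) | | | | |
| 7 | 75456 (6.1) | 39417 (9.2) | | | | |
| 8 | 61781 (8.3) | | | | | |

**Dimension nine, $2\le|x|^2\le8$.**

| $j$ | none | 2 | 2,2 |
|---|---|---|---|
| 0 | | 280 (78.9) | 130 (2.9) |
| 1 | | 250 (305.5) | |
| 2 | 580 (619.5) | 178 (10.4) | |
| 3 | 412 (15.6) | 137 (2.4) | |
| 4 | 287 (1.0) | 110 (1.8) | |
| 5 | 209 (0.9) | | |
| 6 | 158 (2.0) | | |
| 7 | 124 (5.5) | | |
| 8 | 100 (0.8) | | |

To check an entry, note that each zero coordinate can be raised in modulus in two ways. Each nonzero coordinate can be raised in one way and lowered in one way. For example, at $(2,2,1,0,\dots,0)\in\mathbb Z^8$, (7) reads
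$$(15-2\cdot0.53827)\,57756-(2\cdot106976+71668+37134+10\cdot48140)>9.3.$$
At $e_1\in\mathbb Z^8$ it reads $7\cdot10^6-14\cdot482768-230018=11230$.

All values of (7) are positive, so $W>0$ everywhere. In dimension eight, $W=0.01123>1/90$ on $\Sigma$. This proves Proposition A. ∎

## 4. Proof of Proposition B

We pass to the torus $\mathbb T^d=(\mathbb R/2\pi\mathbb Z)^d$, as in [KL, G]. There we lift a test function by one dimension, using a normalized transverse profile in the manner of the Born–Oppenheimer ansatz.

Let $\hat u$ be the unitary Fourier transform and $\omega_d(\theta)=\sum_{j=1}^d(2-2\cos\theta_j)$. Then $\mathcal E[u]=\int\omega_d|\hat u|^2$, and $1/\omega_d$ is integrable for $d\ge3$. Put $N=n+1$, so that $A_N=\alpha^2$ and $A_n=(\alpha-\frac12)^2$, with $\alpha\ge1$.

**Step 1: the dual inequality.** Suppose $\Phi\in H^1(\mathbb T^N)$, $\int|\Phi|^2/\omega_N<\infty$ and $\int\Phi/\omega_N=0$. We claim that
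$$\int|\nabla\Phi|^2\ge A_N\int\frac{|\Phi|^2}{\omega_N}.\tag{8}$$
For $u\in C_c(X)$, Cauchy–Schwarz on the Fourier coefficients and $H_N\ge0$ give
$$\Big|\int\Phi\,\overline{\hat u}\Big|^2\le\mathcal D[u]\int|\nabla\Phi|^2\le\frac1{A_N}\int\omega_N|\hat u|^2\int|\nabla\Phi|^2.$$
These $\hat u$ are exactly the trigonometric polynomials of mean zero. The mean is continuous on $L^2(\omega_N\,d\theta)$, so they approximate $\Phi/\omega_N$ in that space. Passing to the limit gives (8).

**Step 2: the profile.** For $\lambda>0$ and $y\in\mathbb R$, let
$$g(\lambda,y)=C\lambda^{\alpha/2-1/4}(\lambda+y^2)^{-\alpha/2}.$$
By scaling, one constant $C$ makes $\int g^2dy=1$ for all $\lambda$. Under the measure $g^2dy$, the variable $\zeta=y^2/(\lambda+y^2)$ has the law $\mathrm{Beta}(\frac12,\alpha-\frac12)$. So $\alpha\zeta$ has mean $\frac12$ and variance $\frac{n-2}{2(n+1)}$. Moreover,
$$2\lambda g_\lambda=(\alpha\zeta-\tfrac12)g,\qquad \lambda g_y^2=\alpha^2\zeta(1-\zeta)g^2,\qquad \frac{\lambda}{\lambda+y^2}=1-\zeta.$$
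It follows that
$$\int\Big(4\lambda g_\lambda^2+g_y^2-\frac{A_Ng^2}{\lambda+y^2}\Big)dy=-\frac{A_n}{\lambda},\qquad \frac{\lambda^2}{n}\int g_\lambda^2\,dy=\kappa:=\frac{n-2}{8n(n+1)}.\tag{9}$$

Periodize by setting $G(\lambda,y)=\big(\sum_{j\in\mathbb Z}g(\lambda,y+2\pi j)^2\big)^{1/2}$. This function is smooth and positive, and $\int_{\mathbb T}G^2dy=1$. Cauchy–Schwarz in $j$, and the inequality $2-2\cos y\le y^2$, give
$$\int_{\mathbb T}G_\lambda^2\le\int_{\mathbb R}g_\lambda^2,\qquad \int_{\mathbb T}G_y^2\le\int_{\mathbb R}g_y^2,\qquad \int_{\mathbb T}\frac{G^2}{\lambda+2-2\cos y}\ge\int_{\mathbb R}\frac{g^2}{\lambda+y^2}.\tag{10}$$

**Step 3: the lift.** Let $\varphi$ be a trigonometric polynomial on $\mathbb T^n$. For $\theta\ne0$ put $\lambda=\omega_n(\theta)$ and $\Phi(\theta,y)=\varphi(\theta)G(\lambda,y)$. We have $\int_{\mathbb T}GG_\lambda\,dy=0$ and
$$|\nabla\omega_n|^2=4\lambda-\sum_j(2-2\cos\theta_j)^2\le4\lambda-\lambda^2/n.$$
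Therefore (9) and (10) give
$$\int_{\mathbb T}\Big(|\nabla\Phi|^2-A_N\frac{|\Phi|^2}{\omega_N}\Big)dy\le|\nabla\varphi|^2-A_n\frac{|\varphi|^2}{\omega_n}-\kappa|\varphi|^2.\tag{11}$$
Also $\int|\Phi|^2/\omega_N\le\int|\varphi|^2/\omega_n<\infty$, so $\nabla\Phi\in L^2$ by (11). Almost every line in each coordinate direction misses $\{\theta=0\}$. Hence $\Phi\in H^1(\mathbb T^N)$.

**Step 4: conclusion.** Given $u\in C_c(\mathbb Z^n\setminus\{0\})$, let $\varphi$ be the Fourier transform of $u/|x|^2$ plus a constant. Since $G>0$, we can choose the constant so that $\int\Phi/\omega_N=0$. For any constant,
$$\int\hat u\,\overline\varphi=\int|\nabla\varphi|^2=\mathcal D[u].$$
Expand $\int\omega_n|\hat u-A_n\varphi/\omega_n|^2\ge0$, and then apply (8) and (11):
$$\langle u,H_nu\rangle\ge A_n\int\Big(|\nabla\varphi|^2-A_n\frac{|\varphi|^2}{\omega_n}\Big)\ge A_n\kappa\int|\varphi|^2\ge A_n\kappa\sum_{x\ne0}\frac{|u(x)|^2}{|x|^4}.$$
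This is Proposition B. ∎

## 5. Proof of Proposition C

### 5.1. The defect as a sum over edges

For an edge in $X$ whose endpoints have squared norms $s$ and $s'=s+2q>s$, put
$$I(s,s')=\frac{A_N}{2N}(s'-s)\big(s^{-N/2}-s'^{-N/2}\big)-\big(s^{-\alpha/2}-s'^{-\alpha/2}\big)^2.$$
Expand by the binomial series about $s+q$, writing $(x)_n$ for the rising factorial. This gives
$$I=\frac{4\alpha}{N}\sum_{n\ge2}\lambda_n\frac{(\alpha)_{2n}}{(2n)!}\frac{q^{2n}}{(s+q)^{\alpha+2n}},\qquad \lambda_n=\sum_{j=1}^{n-1}\Big(1-\frac{(1/2)_j}{(N/4+1)_j}\Big).\tag{12}$$
Here we used the telescoping identity
$$\frac{2\alpha}{N}\,n-1+\frac{(1/2)_n}{(N/4)_n}=\frac{2\alpha}{N}\lambda_n.$$
In particular, $I>0$, $\lambda_n\le n-1$, and $\lambda_n$ increases with $N$.

We claim that
$$\mathfrak d_N=\mathfrak c_N+\frac{(N+2)^2}4-\sum_{\text{edges in }X}I,\qquad \mathfrak c_N=\frac{(N+2)\pi^{N/2}}{N\,\Gamma(\alpha)}.\tag{13}$$
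Write $\delta=|y|^2-|x|^2$ again. Since $\sum_{y\sim x}\delta=2N$,
$$\rho(x)=\sum_{y\sim x}\Big(h(x)(h(x)-h(y))-\frac{A_N}{2N}\,\delta\,|x|^{-N}\Big).$$
The terms with $y=0$ contribute $2N+A_N=(N+2)^2/4$ in total. Every other term equals $J_{xy}-I/2$, where
$$J_{xy}=\tfrac12\big(h(x)^2-h(y)^2\big)-\frac{A_N}{4N}\,\delta\,\big(|x|^{-N}+|y|^{-N}\big).$$
This is antisymmetric in $x,y$, and
$$J_{xy}=\frac\alpha2\Big(1-\frac\alpha N\Big)\delta\,|x|^{-N}\big(1+O(|x|^{-1})\big).$$

Let $\psi$ be smooth and nonincreasing, equal to $1$ on $[0,1]$ and $0$ on $[2,\infty)$. Put $\psi_x=\psi(|x|^2/R)$. Using $\sum_y\delta^2=8|x|^2+2N$ and Riemann sums, as $R\to\infty$ we get
$$\sum_x\psi_x\sum_yJ_{xy}=\frac12\sum_{x}\sum_yJ_{xy}(\psi_x-\psi_y)\to-2\alpha\Big(1-\frac\alpha N\Big)\int_{\mathbb R^N}\frac{\psi'(|z|^2)}{|z|^{N-2}}\,dz=\mathfrak c_N.$$
The sum involving $I$ passes to the limit by monotone convergence. This proves (13).

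**Dimension nine.** We have $\mathfrak c_9+121/4=88\pi^4/135+121/4<93.8$. The number of edges of type $(s,s+2k+1)$ is $18\,\#\{y\in\mathbb Z^8:|y|^2=s-k^2\}$. Seven types suffice.

| $(s,s')$ | (1,2) | (1,4) | (2,3) | (2,5) | (3,6) | (4,7) | (5,8) |
|---|---|---|---|---|---|---|---|
| number | 288 | 18 | 2016 | 288 | 2016 | 8064 | 20448 |
| number × $I$ exceeds | 45.1 | 21.7 | 4.8 | 9.3 | 6.7 | 4.9 | 3.2 |

The last row sums to $95.7$, so $\mathfrak d_9<-1.9$.

### 5.2. Monotonicity

Let $N\ge9$, and let $R_N$ be the sum of $I$ over the edges with $s\ge2$. There are $4N(N-1)$ edges of type $(1,2)$ and $2N$ of type $(1,4)$. So $\mathfrak d_N=M_N-R_N$, where, with $z=2^{-(N-2)/4}$,
$$\begin{aligned}M_N={}&\mathfrak c_N+\big(-\tfrac12N^3+6N^2-2N\big)-8N(N-1)z\\&+\tfrac14(N^3+11N^2-24N-4)z^2+\tfrac1{16}(3N^2+20N+12)z^4.\end{aligned}$$

**The explicit part.** Consider the step from $N$ to $N+1$.

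- The term $\mathfrak c_N$ decreases, because $\mathfrak c_{N+1}/\mathfrak c_N<\sqrt\pi\,\Gamma(\alpha)/\Gamma(\alpha+\frac12)\le5\pi/16$.
- The cubic changes by $-\frac12(3N^2-21N-7)$.
- Since $2^{-1/4}>0.84$, the third term changes by at most $1.28N(N-11.5)z<N$.
- The last two terms decrease. Their polynomial factors grow by a factor at most $(10/9)^3<\sqrt2$, while $z^2$ is divided by $\sqrt2$.

Thus
$$M_{N+1}-M_N<-\tfrac12(3N^2-23N-7).\tag{14}$$

**Comparing the remainders.** Put $\xi_N(u)=\sum_{n\ge2}\lambda_nu^{2n}/(2n)!$. By (12) and the gamma integral,
$$R_N=\frac{8\alpha}{\Gamma(\alpha)}\int_0^\infty t^{\alpha-1}f_N(t)\,dt,\qquad f_N(t)=\sum e^{-t(s+q)}\xi_N(qt).$$
The sum runs over $y\in\mathbb Z^{N-1}$ and $k\ge0$ with $s=|y|^2+k^2\ge2$, and $q=k+\frac12$.

Let $\Theta(t)=\sum_{k\in\mathbb Z}e^{-tk^2}$. Poisson summation shows that $\sqrt t\,\Theta(t)$ is increasing and at least $\sqrt\pi$. It also shows that $\sum_{k\in\mathbb Z}e^{-t(k+1/2)^2}\le\Theta(t)$.

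Adding one coordinate gives $f_{N+1}\ge\Theta f_N\ge\sqrt{\pi/t}\,f_N$. Since $\Gamma(\alpha+\frac12)\le\sqrt\alpha\,\Gamma(\alpha)$ and $\sqrt{2\pi}>\frac52$,
$$\frac{R_{N+1}}{R_N}\ge\frac52\big((N-2)^{-1/2}+(N-2)^{-3/2}\big)\ge1-\frac{5N-49}{81}.\tag{15}$$
The last step is the tangent-line bound at $N=11$ for a convex function.

**A uniform bound.** We have
$$\xi_N(u)\le\xi(u):=\frac u2\sinh u-\cosh u+1\le\frac{u^2}{12}(\cosh u-1)\le\frac{u^2e^u}{24},$$
where the first two inequalities hold coefficientwise. Summation by parts in $k$ gives
$$\sum_{k\ge0}e^{-t(k^2+q)}\xi(qt)=\Big(\frac t8-\frac12\Big)\Theta(t)+\frac{e^{-t/4}}2\sum_{k\in\mathbb Z}e^{-t(k+1/2)^2}\le\frac{t^2}{64}\Theta(t).$$
Since $\Theta(3)<1.1$, it follows that
$$f_N(t)\le\frac{t^2}{64}\Theta(t)^N\le\frac{t^2}{64}\Big(\frac{3.63}t\Big)^{\alpha+1}\qquad(t\le3).$$
For $t\ge3$, use $e^{-ts}\le e^{6-2t}e^{-3s}$ and $\sum_{k\ge0}q^2e^{-3k^2}<0.363$. Then
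$$f_N(t)\le\frac{0.363}{24}\,1.1^{2\alpha+1}\,t^2e^{6-2t}\qquad(t\ge3).$$
Integrating the two bounds,
$$R_N\le\frac{3\alpha}{8\Gamma(\alpha)}\,3.63^{\alpha+1}+14\,\alpha^2(\alpha+1)\,0.605^\alpha.$$
Stirling's inequality gives $1/\Gamma(\alpha)\le\sqrt{\alpha/2\pi}\,(e/\alpha)^\alpha\le\sqrt{\alpha/2\pi}\;e^6\,6^{-\alpha}$. Also $0.605<e^{-1/2}$, $\alpha\ge7/2$, and $\alpha^re^{-\alpha/2}\le(2r/e)^r$ for $r>0$. Hence
$$R_N\le(220\,\alpha^{3/2}+18\,\alpha^3)e^{-\alpha/2}<450.$$

**Conclusion.** For $N=9$, (14) and (15) give $M_{10}<M_9$ and $R_{10}>R_9$, so $\mathfrak d_{10}<\mathfrak d_9$. For $N\ge10$, (15) and $R_N<450$ give $R_N-R_{N+1}\le28N-272$. With (14),
$$\mathfrak d_{N+1}-\mathfrak d_N<-\tfrac12(3N^2-79N+537)<0,$$
because $79^2<12\cdot537$. This proves Proposition C and completes the proof of the Theorem. ∎
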